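\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{shgh}{SHGH Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\renewcommand\P{\mathbb P}
\newcommand\CC{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\calo{\mathcal O}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Irrational Seshadri constants via Riemann--Roch and the
Segre--Harbourne--Gimigliano--Hirschowitz Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dumnicki, K\"uronya, Maclean and Szemberg
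that the SHGH Conjecture forces irrational Seshadri constants on the plane blown up
in $s\geq 9$ general points. It consists of one Riemann--Roch inequality, applied to
one explicit line bundle. By a separate argument we show that for $s\geq 10$ the
conclusion holds without any conjecture.

\medskip\noindent
\textbf{Keywords}\enspace SHGH Conjecture $\cdot$ Seshadri constants $\cdot$ theta functions

\smallskip\noindent
\textbf{Mathematics Subject Classification}\enspace 14C20
\end{abstract}

\section{Introduction}
Interpolation problems in the plane are closely tied to local positivity on rational
surfaces. A striking instance was found in \cite{DKMS}: the expected answer to the
interpolation problem is incompatible with the rationality of Seshadri constants.
The purpose of this note is to show that this follows from Riemann--Roch in a few lines.

Let $L$ be an ample line bundle on a smooth complex projective surface $X$, and let
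$\pi:Y\to X$ be the blow up of a point $P$, with exceptional divisor $F$. Demailly's
Seshadri constant of $L$ at $P$ is
\[
   \eps(L;P)=\sup\{t\geq 0 \mid \pi^*L-tF \text{ is nef}\},
\]
see \cite[Section 5.1]{PAG}. A nef class has non-negative square, so
$\eps(L;P)\leq\sqrt{L^2}$. To obtain an irrational value it is therefore enough to
attain this bound when $L^2$ is not a perfect square.

As is customary for statements about infinitely many linear systems at once,
\emph{general} points are understood to be very general, that is, chosen outside a
countable union of proper closed subsets of the parameter space. A line bundle $D$ of
non-negative degree on a blow up of $\P^2$ is \emph{non-special} if
$h^0(D)=\max\{\chi(D),0\}$. We use the conjecture of Segre, Harbourne, Gimigliano and
Hirschowitz in the same form as \cite{DKMS}; see \cite{CHMR} for other versions.

\begin{shgh}[for $r$ points]
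Blow up $r$ general points of $\P^2$, and write $H$ for the class of a line and
$E_1,\dots,E_r$ for the exceptional divisors. Then $dH-\sum m_iE_i$ is non-special
for all integers with $m_1\geq\dots\geq m_r\geq -1$ and $d\geq m_1+m_2+m_3$.
\end{shgh}

The statement we reprove is the main result of \cite{DKMS}.

\begin{theorem}\label{thm:main}
Let $s\geq 9$ and let $X$ be the plane blown up in $s$ general points. At least one of
the following holds:
\begin{itemize}
\item[a)] some ample line bundle on $X$ has an irrational Seshadri constant at a very
general point;
\item[b)] the SHGH Conjecture is false for $s+1$ points.
\end{itemize}
\end{theorem}

In \cite{DKMS} the conjecture for $s$ points is listed as a further hypothesis; we
shall not need to invoke it.

The original proof takes a curve computing a submaximal Seshadri constant and
symmetrizes it. It then uses Nagata's inequality for $s$ and $s+1$ points and a calculus
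lemma to bring the resulting divisor within the range of the conjecture, and ends with
an estimate of a quadratic form. The simplest earlier proof known to us is due to
Hanumanthu and Harbourne \cite{HH}; see also Jacob \cite{Jac}. They work under a weaker
hypothesis, namely that all negative curves are $(-1)$-curves. To get
Theorem~\ref{thm:main} along their route, one first derives this hypothesis from the
SHGH Conjecture by Cremona reduction. One then checks that classes in standard form
meet $(-1)$-curves non-negatively, and applies this to a family of bundles, ample by
results of K\"uchle and Xu, with separate choices for $s=9,10,11,12,15,16$.

We keep from \cite{HH} the idea of choosing $L$ so that $\pi^*L-\sqrt{L^2}F$ is in
standard form. We then apply the conjecture to multiples of the class whose nefness is
in question, and not to a curve which might obstruct it. As a result no information on
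negative curves is required, and neither Cremona transformations nor Nagata's
inequality appear. A single formula for $L$ covers all $s\geq 9$. The complete proof
is in Section~\ref{sec:proof}.

Irrational Seshadri constants have recently been found unconditionally. Laface and
Ugaglia \cite{LU} proved that a) holds for $s=9$, and further examples are given in
\cite{MMSZ} and \cite{Rol}. As a complement, we observe that a close relative of our
bundle is accessible to the method of OpenAI's proof of the Nagata Conjecture
\cite{OAI}, as presented by Tevelev \cite{Tev}.

\begin{theorem}\label{thm:uncond}
Let $X$ be the plane blown up in $s\geq 10$ general points and put $n=s-8$. The line bundle
\[
   3nH-n(E_1+\dots+E_8)-(E_9+\dots+E_s)
\]
is ample, and its Seshadri constant at a very general point is the irrational number
$\sqrt{n(n-1)}$.
\end{theorem}

Together with \cite{LU}, this shows that a) is true for every $s\geq 9$.
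Theorem~\ref{thm:uncond} is proved in Section~\ref{sec:theta} and plays no part in the
proof of Theorem~\ref{thm:main}.

\section{Irrational Seshadri constants and the SHGH Conjecture}\label{sec:proof}
We first fix notation. Let $X$ be the blow up of $\P^2$ in general points
$P_1,\dots,P_s$, $s\geq 9$, and let $\pi:Y\to X$ be the blow up of a very general point
$P$, with exceptional divisor $F$. Thus $Y$ is the plane blown up in $s+1$ general
points. On $X$ put
\[
   A=3H-E_1-\dots-E_8 .
\]
This is the pull back of the ample anticanonical class of a del Pezzo surface of
degree~$1$. For $i\geq 9$ let $C_i\in|A-E_i|$ be the proper transform of the smooth
cubic through $P_1,\dots,P_8,P_i$. It is irreducible and $C_i^2=0$, so it is nef.

The following lemma rests on the classical observation that a curve meeting a linear
system very negatively makes that system special.

\begin{lemma}\label{lem:nef}
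Assume the SHGH Conjecture for $s+1$ points. Let $D$ be a $\Q$-divisor on $Y$ of degree
$d$, all of whose $s+1$ multiplicities lie in $[0,d/3]$. If $D^2>0$, then $D$ is nef.
\end{lemma}

\begin{proof}
We may assume that $D$ is integral. Note that $d>0$. Let $\Gamma\subset Y$ be a curve
and let $k\gg 0$. After ordering the points by multiplicity, the conjecture applies
to $kD$. Since $D^2>0$ we have $\chi(kD)>0$, and hence $h^0(kD)=\chi(kD)$. Moreover
$h^2(kD-\Gamma)=0$ by Serre duality, as $K_Y+\Gamma-kD$ has negative degree. By
Riemann--Roch,
\begin{align*}
   \chi(kD)=h^0(kD)\geq h^0(kD-\Gamma)&\geq\chi(kD-\Gamma)\\
   &=\chi(kD)-k\,D\cdot\Gamma+\tfrac12\,\Gamma\cdot(\Gamma+K_Y).
\end{align*}
Cancelling $\chi(kD)$ and letting $k\to\infty$ gives $D\cdot\Gamma\geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume the SHGH Conjecture for $s+1$ points, and take
\[
   L=sA-(E_9+\dots+E_s)=8A+C_9+\dots+C_s .
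\]
Then $L^2=s^2-s+8$. Since $s\geq 9$, we have
\[
   s-1<\sqrt{L^2}<s ,
\]
so $\sqrt{L^2}$ is irrational. The bundle $L$ has degree $1$ on $E_9,\dots,E_s$, and
$L\cdot\Gamma\geq 8A\cdot\Gamma>0$ for every other irreducible curve $\Gamma\subset X$.
Thus $L$ is ample by the Nakai--Moishezon criterion.

For rational $t$ with $0<t<\sqrt{L^2}$, the divisor $\pi^*L-tF$ has positive square
and degree $3s$, and its multiplicities $s$, $1$ and $t$ are at most $s$. It is nef by
Lemma~\ref{lem:nef}. Hence $\eps(L;P)=\sqrt{L^2}$, and a) holds.
\end{proof}

\begin{remark}
The lemma also handles the divisors $H-\delta(E_1+\dots+E_s)$ considered in
\cite{DKMS}, where $\delta$ is rational and $1/\sqrt{s+1}<\delta<1/\sqrt s$. Indeed
$\sqrt{1-s\delta^2}<\delta<1/3$, so the conjecture for $s+1$ points gives the Seshadri
constant $\sqrt{1-s\delta^2}$ at a very general point.
\end{remark}

\section{Irrational Seshadri constants and theta functions}\label{sec:theta}
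We turn to Theorem~\ref{thm:uncond}. From now on no conjecture is assumed,
$n=s-8\geq 2$, and
\[
   L=nA-(E_9+\dots+E_s)=C_9+\dots+C_s,\qquad w=\sqrt{L^2}=\sqrt{n(n-1)} .
\]
The number $w$ is irrational, because $n-1<w<n$.

The method is that of \cite{OAI} and \cite{Tev}: one replaces sections by their leading
terms along a cubic, degenerates theta functions to monomials, and interpolates on the
lattice points of a triangle. The two lemmas below are versions of steps in that proof,
and we include their proofs. What we add is the choice of $L$. With all $s$ points on
the cubic, it leads to a triangle whose width can be made equal to $\sqrt{L^2}$.

Let $0<q<1$ and $C=\CC^*/q^{\Z}$. To a real interval $I=[b,b+e]$ of integer length
$e\geq 0$ we attach the line bundle $\Theta_I$ on $C$ with factor of automorphy
$q^bz^{-e}$. Its sections are the holomorphic functions on $\CC^*$ satisfying
\[
   g(qz)=q^bz^{-e}g(z).
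\]
It has degree $e$, and $\Theta_I\otimes\Theta_J=\Theta_{I+J}$.

\begin{lemma}\label{lem:theta}
If $e=0$ or $b\notin\Z$, then $H^0(\Theta_I)$ has a basis $\theta_{I,i}$, indexed by
$i\in I\cap\Z$, such that $\theta_{I,i}\to z^i$ locally uniformly on $\CC^*$ as $q\to0$.
\end{lemma}

\begin{proof}
For $g=\sum\alpha_iz^i$ the functional equation reads $\alpha_{i+e}=q^{i-b}\alpha_i$.
If $e=0$, only the exponent $i=b$ can occur, and the claim follows. Otherwise $I$
contains exactly $e$ integers, all in its interior, and a basis is given by
\[
   \theta_{I,i}=\sum_{l\in\Z}q^{\,l(i-b)+el(l-1)/2}\,z^{i+le},\qquad i\in I\cap\Z .
\]
The exponent of $q$ grows quadratically in $l$, and it is positive for $l\neq0$
because $0<i-b<e$.
\end{proof}

\begin{lemma}\label{lem:triangle}
Let $\Delta\subset\R^2$ be a triangle of area $v^2/2$ whose projection to the first
axis has length $v$. A non-zero Laurent polynomial $f(z,u)$ with exponents in $\Delta$
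vanishes to order at most $v$ at $(1,1)$.
\end{lemma}

\begin{proof}
The longest vertical chord of $\Delta$ has length $v$, and the chord length decreases
linearly to zero on moving away from it. So for $0\leq h\leq v$ the vertical chords of
length at least $h$ lie over an interval of length $v-h$.

Write $f=(u-1)^h\sum_ip_i(u)z^i$ with Laurent polynomials $p_i$ and $h$ maximal. If
$p_i\neq0$, then the extreme exponents of $(u-1)^hp_i$ differ by at least $h$, so the
chord over $i$ has length at least $h$. The non-zero Laurent polynomial
$\sum_ip_i(1)z^i$ therefore has its exponents in an interval of length $v-h$, and so it
vanishes at $z=1$ to some order $h'\leq v-h$. The term $(u-1)^h(z-1)^{h'}$ occurs in the
Taylor expansion of $f$, and $h+h'\leq v$.
\end{proof}

\begin{proposition}\label{prop:mult}
For every $k\geq1$, every divisor in $|kL|$ has multiplicity at most $kw$ at the very
general point $P$.
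\end{proposition}

\begin{proof}
Fix $k$. By semicontinuity it is enough to find one configuration of distinct points
$P_1,\dots,P_s,P$ for which the assertion holds. By a \emph{jet} we mean a Taylor
polynomial of order $\lfloor kw\rfloor$.

\emph{The triangle.} Define $a$ by $(n-1)(a+1)=w$. Then $a$ is irrational, $0<a<1$,
and $w-na=n-1-a>0$. Let $T$ be the triangle with vertices
\[
   (0,n),\qquad (na,0),\qquad (w,1).
\]
It projects onto $[0,w]$. Its horizontal chord at height $1$ has length $n-1$, so its
area is $n(n-1)/2=w^2/2$. By Lemma~\ref{lem:triangle}, the monomials $z^iu^j$ with
$(i,j)\in kT\cap\Z^2$ have linearly independent jets at $(1,1)$.

For an integer $0\leq j\leq nk$ put $c_j=\max\{k-j,0\}$. The slice of $kT$ at height
$j$ is
\[
   T_j=[\,(nk-j)a,\ (nk-j)(a+1)-nc_j\,].
\]
It has integer length, and its endpoints are irrational except for $T_{nk}=\{0\}$.
Choose $0<\eta<1$ so small that for all $j<nk$ the translate $I_j=T_j+c_j\eta$ has
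non-integral endpoints and contains the same integers as $T_j$. Put $I_{nk}=\{0\}$
and $J=[-\eta,n-\eta]$. Then
\begin{equation}\label{eq:sum}
   I_j+c_jJ=(nk-j)[a,a+1]\qquad(0\leq j\leq nk).
\end{equation}

\emph{The points.} Let $\vartheta=\theta_{J,0}$. By Lemma~\ref{lem:theta}, as $q\to0$ we
have $\vartheta\to1$, and the functions
\begin{equation}\label{eq:functions}
   \vartheta(z)^{c_j}\,\theta_{I_j,i}(z)\,u^j,\qquad (i,j)\in kT\cap\Z^2,
\end{equation}
tend to $z^iu^j$. Fix $q$ so small that their jets at $(1,1)$ are linearly independent
and $\vartheta(1)\neq0$. Both properties survive a small perturbation of $\vartheta$ in
$H^0(\Theta_J)$. Since $\Theta_J$ has degree $n\geq2$, it is base point free, so we may
assume that $\vartheta$ has $n$ distinct zeros on $C$. Call them $P_9,\dots,P_s$.

Embed $C$ as a plane cubic. Choose distinct points $P_1,\dots,P_8\in C$, different from
$P_9,\dots,P_s$ and from the point $z=1$, such that
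\[
   \calo_C(3)(-P_1-\dots-P_8)\cong\Theta_{[a,a+1]} .
\]
This is possible because a line bundle of degree $8$ on $C$ is very ample. Let $S$ be
the blow up of $\P^2$ in $P_1,\dots,P_8$, and identify $C$ with its proper transform.
Then $C$ is cut out by a section $\gamma\in H^0(S,A)$, and $A|_C\cong\Theta_{[a,a+1]}$.
The sections of $kL$ form the subspace $V\subset H^0(S,nkA)$ of sections vanishing to
order at least $k$ at $P_9,\dots,P_s$.

\emph{The leading terms.} Write a non-zero $\sigma\in V$ as $\gamma^j\tau$ with
$\tau|_C\neq0$. Then $j\leq nk$ for degree reasons. As $C$ is smooth, $\tau$ vanishes to
order at least $c_j$ at $P_9,\dots,P_s$. By \eqref{eq:sum} we get
$\tau|_C=\vartheta^{c_j}g$ with $g\in H^0(\Theta_{I_j})$.

Near the point $z=1$ of $C$, extend the coordinate $z$ and the given trivialization of
$\Theta_{[a,a+1]}\cong A|_C$ holomorphically to $S$. Let $u$ be the function representing
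$\gamma$. Then $(z,u)$ are local coordinates on $S$, and
\[
   \lambda^{-j}\sigma(z,\lambda u)\longrightarrow\vartheta(z)^{c_j}g(z)\,u^j
   \qquad(\lambda\to0)
\]
uniformly near $(1,1)$. Apply this to a basis of $V$ adapted to the filtration by the
order of vanishing along $C$. The limits are linearly independent and lie in the span of
the functions \eqref{eq:functions}, so their jets at $(1,1)$ are linearly independent.
The same then holds for the rescaled basis when $\lambda\neq0$ is small. This says that
no non-zero element of $V$ vanishes to order greater than $kw$ at the point
$P=(1,\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncond}]
The bundle $L=C_9+\dots+C_s$ is nef, has positive square, and has positive degree on
every $E_i$ and on $C_9$. An irreducible curve on which $L$ has degree zero would
therefore be disjoint from $C_9$ and come from a plane curve of degree $d>0$. It would
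give a relation $\calo_{C_9}(d)\cong\calo_{C_9}(m_1P_1+\dots+m_9P_9)$. Each of these
countably many relations is destroyed by moving a point with $m_i\neq0$ along the cubic,
so none holds for general points. Hence $L$ is ample by the Nakai--Moishezon criterion.

It remains to show that $D=\pi^*L-wF$ is nef. Suppose that $D\cdot\Gamma<0$ for a curve
$\Gamma\subset Y$. Since $D^2=0$, the class $D-\delta\Gamma$ has positive square and
positive degree for a small rational $\delta>0$. So does $\pi^*L-tF-\delta\Gamma$ for a
rational $t>w$ close to $w$. By Riemann--Roch some positive multiple of this class is
effective, and hence so is some positive multiple of $\pi^*L-tF$. This contradicts
Proposition~\ref{prop:mult}. Thus $\eps(L;P)=w$.
\end{proof}

\begin{example}
On the plane blown up in ten general points, the ample bundle
\[
   6H-2(E_1+\dots+E_8)-E_9-E_{10}
\]
has Seshadri constant $\sqrt2$ at a very general point.
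\end{example}

The slices $T_j$ form a triangle because $L$ has degree zero on the cubic through all
$s$ points. For the bundle of Section~\ref{sec:proof} that degree is $8$, and the
argument does not apply. It would be interesting to confirm the value
$\sqrt{s^2-s+8}$ without the SHGH Conjecture.

\end{document}
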